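\documentclass[aps,pra,amsmath,amssymb,twocolumn,nofootinbib]{revtex4}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Hybrid quantum repeater with sparse encoding near the hashing limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a hybrid quantum repeater in which one classical linear code corrects channel, memory, and gate errors together, without purification rounds. For a distance of 1280 km, a spacing of 20 km, and a fidelity of 0.95, Bernardes and van Loock obtained 24 Hz per memory. With the same link and error model we derive 465 Hz at a fidelity above 0.96. For their noisier gates the rate rises from 6 Hz to 473 Hz. We also prove an upper bound for every protocol that uses this link, even with perfect gates and memories, and reach 92\% of it at a fidelity of 0.999. Finally, we show that an odd cat state, used in place of the coherent probe, lifts the rate above 1900 Hz per memory.
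\end{abstract}

\maketitle

\section{Introduction}

In 1998, Briegel, D\"ur, Cirac, and Zoller showed that nested purification and swapping overcome the exponential loss of optical fibers \cite{briegel}. Their scheme needs long-lived memories, since classical signals must cross ever larger distances. Jiang \textit{et al.} removed the nesting by encoding the entangled pairs \cite{jiang}. Bernardes and van Loock \cite{BvL} carried this idea over to the hybrid quantum repeater (HQR), where spins are entangled through coherent light \cite{PvLa,PvLb}. Over 1280 km they found 24 Hz per memory with a repetition code, and 6 Hz with the Golay code for noisier gates.

Later work has gone in several directions. Encoded repeaters with small codes have been analyzed in detail \cite{bratzik,jing,haldar,rey}, and cat codes have been used to dispense with memories \cite{li}. Zwerger \textit{et al.} obtained a distance-independent yield from hashing \cite{zwerger}. Shi, Patil, and Guha did so with explicit codes of rate 0.04, and they list reaching the hashing bound as an open challenge \cite{shi}. Both analyses take large resource states with independent single-qubit noise as given. Fault-tolerant coding theorems do account for every gate \cite{cmh,belzig}, and show that capacities are approached as the gate error tends to zero. We know of no result that comes close to the hashing bound along a repeater chain at the gate errors of Ref.~\cite{BvL}.

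In this paper we obtain such a result. All errors of the HQR are phase flips, and we connect the segments in a way that keeps them so. The elementary tool is the repeated parity measurement that Aliferis and Preskill introduced for repetition codes \cite{AP}. We extend it to a connection step for any linear code. Its noise is governed by the weights of the \textit{generator} matrix, and we show that sparse generators give rates close to the optimum.

Sections~\ref{hqr} and \ref{errors} fix the model, and Sec.~\ref{protocol} gives the protocol. Sparse codes are treated in Sec.~\ref{sparse}, a version for noisier gates in Sec.~\ref{protected}, and a modified probe in Sec.~\ref{cat}. Section~\ref{rate} contains the rates and the upper bound, and we conclude in Sec.~\ref{conclusion}. The longer proofs are in the appendices.

\section{Hybrid quantum repeater}\label{hqr}

The HQR is built on the dispersive interaction $U(\theta)=e^{i(\theta/2)Za^\dagger a}$ between a spin and a light mode. Conditional displacements and controlled-phase (CZ) gates are composed from it. The total distance is divided into $N$ segments of length $L_0$ and transmission $\eta=e^{-L_0/25.5\,\mathrm{km}}$. In one attempt, a coherent probe interacts with a memory qubit at each end of a segment and is then measured. Success is heralded and leaves the state
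\be
\frac{1+\lambda}{2}\ket{\phi^+}\bra{\phi^+}+\frac{1-\lambda}{2}\ket{\phi^-}\bra{\phi^-},
\label{state}
\ee
where $\ket{\phi^\pm}=(\ket{00}\pm\ket{11})/\sqrt2$ and the probe amplitude sets $\lambda$. The optimal success probability is \cite{PvLb,azuma}
\be
P=1-\lambda^{\kappa},\qquad \kappa=\eta/(1-\eta).
\label{P}
\ee
An attempt occupies both memories for the time $T_0=2L_0/v$, with $v=2\times10^8$ m/s.

We count resources as in Ref.~\cite{BvL}. Each half node has $s$ memories, and the rate $R$ is the number of final pairs per second divided by $s$, in the limit of large $s$. The duration of local operations is neglected. The fidelity $F_{final}$ is evaluated when the connections are complete, and we average it over the output pairs.

\section{Errors and error models}\label{errors}

We use the error model of Ref.~\cite{BvL}. A CZ gate with local transmission $T$ applies a $Z$ error to each of its two qubits independently, with probability \cite{louis}
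\be
q=\frac{1-e^{-x}}{2},\qquad x=\frac{\pi}{2}\,\frac{1-T}{\sqrt T}.
\ee
Storing a pair for a time $t$ multiplies $\lambda$ by $e^{-t/\tau_c}$, and we charge the full time $T_0$ to every pair. Single-qubit operations and measurements are ideal.

We say that an error of probability $p$ has \textit{bias} $1-2p$, so that the biases of independent errors multiply. A majority vote over an odd number $t$ of bits, each wrong independently with probability at most $p\le1/2$, fails with probability at most
\be
\min\left\{\binom{t}{\frac{t+1}{2}}p^{\frac{t+1}{2}},\ \left[1-(1-2p)^2\right]^{t/2}\right\}.
\label{maj}
\ee
These are the union and Chernoff bounds. We write $h$ for the binary entropy, and
\be
C(\Lambda)=1-h\!\left(\tfrac{1-\Lambda}{2}\right)
\ee
for the capacity of a binary symmetric channel of bias $\Lambda$.

In Ref.~\cite{BvL}, the Hadamard gates inside each controlled-not turn $Z$ errors into $X$ errors, so the repetition code cannot correct the gates. Our circuits consist only of preparations of $\ket{+}$, CZ gates, and $X$ measurements. Every error commutes with every gate. The gate noise is therefore \textit{exactly} one independent $Z$ error per qubit, of bias $e^{-Dx}$ for a qubit that takes part in $D$ gates.

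\section{Quantum repeater with classical error correction}\label{protocol}

Let $G$ be a binary $k\times n$ matrix of rank $k$. Its rows $g_j$ have weights $w_j$, and its columns have weight at most $c$. Let $Z(g_j)$ be the product of $Z$ over the support of $g_j$, and let $r$ be odd. The stations are numbered $0,\dots,N$, and segment $i$ joins stations $i-1$ and $i$. The protocol has four steps.

1) All memories make one attempt, and the successful pairs are grouped into blocks of $n$. For each block, the two end stations prepare $k$ output qubits in $\ket{+}$.

2) For every $j$, an inner station measures $Z(g_j)\otimes Z(g_j)$ on its left and right blocks. To do so, it prepares an ancilla in $\ket{+}$, applies a CZ between the ancilla and each of the $2w_j$ qubits, and measures the ancilla in the $X$ basis. It repeats this $r$ times and takes the majority. An end station measures the product of $Z(g_j)$ and the $Z$ operator of its $j$th output qubit in the same way. We call the $k$ parities at station $i$ the vector $b_i$.

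3) All block qubits are measured in the $X$ basis. We call the sum modulo 2 of the outcomes at the two ends of segment $i$ the vector $y_i$.

4) Each $y_i$ is decoded as a noisy codeword $G^{\mathsf T}m_i$. The Pauli frame of the outputs is given by $\sum_ib_i$ for $X$ and by $\sum_im_i$ for $Z$.

No encoded state is prepared, and no signal is awaited after step 1. To verify the protocol, let $e_i$ collect all $Z$ errors on both blocks of segment $i$, and move them to the start. Omitting normalization, the state before step 2 is
\be
\sum_{a,a',z_1,\dots,z_N}(-1)^{\sum_ie_i\cdot z_i}\ket{a}\ket{z_1,z_1}\cdots\ket{z_N,z_N}\ket{a'}.
\ee
The true parities $b_i$ impose $Gz_i=a+b_0+\dots+b_{i-1}$ and $a'=a+\sum_ib_i$. Step 3 then multiplies the amplitude of $a$ by the sum of $(-1)^{(y_i+e_i)\cdot z_i}$ over a coset of $\ker G$. This sum vanishes unless
\be
y_i=G^{\mathsf T}m_i+e_i
\label{channel}
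\ee
for some $m_i$. In that case it equals $(-1)^{m_i\cdot a}$ times a factor that is independent of $a$ and whose modulus is independent of $m_i$. Hence the $m_i$ are uniformly distributed, and the outputs are left in
\be
\sum_a(-1)^{a\cdot\sum_im_i}\,\ket{a}\,\ket{a+\textstyle\sum_ib_i}.
\ee
These are $k$ Bell pairs in the stated frame.

Each block qubit takes part in at most $rc$ gates. Equation~(\ref{channel}) is thus a classical channel with independent errors of bias at least
\be
\Lambda=\lambda\,e^{-T_0/\tau_c}\,e^{-2rcx}.
\label{Lambda}
\ee
The decoder can add random flips to make the bias exactly $\Lambda$. Suppose that it then gets an expected fraction $\delta$ of the message bits wrong. Pair $j$ is perfect unless the $j$th bit of some $m_i$ is wrong, the $j$th majority vote at some station is wrong, or one of its two output qubits suffers a gate error. Therefore
\be
1-F_{final}\le N\delta+\frac{N+1}{k}\sum_j\binom{r}{\frac{r+1}{2}}(2w_jq)^{\frac{r+1}{2}}+2rq.
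\label{F1}
\ee
For large $s$, the fraction of successful attempts tends to $P$ in all segments. The blocks are processed one after another, so the number of ancillas does not grow with $s$. The rate is
\be
R=\frac{k}{n}\,\frac{P}{T_0}.
\label{R}
\ee

\section{Hybrid quantum repeater with sparse codes against channel and memory errors}\label{sparse}

A large $P$ requires noisy pairs, and hence a code close to capacity. A dense generator matrix would let the gate errors destroy both $\Lambda$ and the majority votes. Sparse generator matrices are known to have an error floor, but also to allow rates near capacity \cite{mackay,kakhaki}. The floor is harmless here, since we only need $\delta\ll1/N$. The following quantitative statement is proved in Appendix A.

\textit{Let $c\ge13$ be odd, $0<\Lambda<1$, $p=(1-\Lambda)/2$, and let $\nu\ge0$ satisfy}
\be
\nu\log_2\frac{1-p}{p}\le0.004\,(c-2)\,2^{2-c}\,C(\Lambda).
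\label{nu}
\ee
\textit{For all large $n$ there is a matrix $G$ of rank $k=\lfloor0.99\,C(\Lambda)n\rfloor$, with $k$ rows and column weights at most $c$, that has two properties. First, with $w=cn/k$, its row weights are $O(\log n)$, have mean at most $w$, and have mean square at most $w(w+1)$. Second, with probability tending to one, nearest-codeword decoding at bias $\Lambda$ gets at most $2^{2-c}k$ message bits wrong, even if $\nu n$ further bits are flipped arbitrarily.}

We insert this code with $\nu=0$ and $r=3$ into Eqs.~(\ref{F1}, \ref{R}). Up to terms that vanish for large $n$,
\begin{align}
R&=0.99\,C(\Lambda)\,P/T_0,\label{Rs}\\
1-F_{final}&\le N\,2^{2-c}+12(N+1)\,q^2w(w+1)+6q.\label{F2}
\end{align}
For $c=13$, every block qubit takes part in at most 39 gates, whatever the block length, and one ancilla per station suffices.

\section{Hybrid quantum repeater with protected circuits against gate errors}\label{protected}

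For $1-T=0.1\%$, the factor $e^{-2rcx}$ in Eq.~(\ref{Lambda}) becomes too costly. We can remove its dependence on $c$ by transferring each block qubit into a phase-flip repetition code before the parities are measured.

The construction has three parts. Each block and output qubit is attached to the circuit through a teleportation wire. The circuit is then rewritten so that no qubit takes part in more than three gates. Finally, every ancillary qubit is replaced by several copies, whose outcomes are combined by majority. The number of copies grows along each wire as $r,r+2,\dots$ and equals 73 in the rest of the circuit. A block qubit now takes part in only $r$ gates.

For odd $r$ with $3\le r\le71$, define
\begin{align}
\beta&=\left(1-e^{-438x}\right)^{73/2},\\
\sigma&=\sum_{t=r,r+2,\dots,73}\binom{t}{\frac{t+1}{2}}(tx)^{\frac{t+1}{2}},\\
\Lambda&=\lambda\,e^{-T_0/\tau_c}\,e^{-2rx}\,(1-4\sigma).\label{Lambda2}
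\end{align}
Here $\beta$ bounds the error of a 73-fold vote, and $\sigma$ bounds the total error of the votes along one wire. We prove the following in Appendix B.

\textit{If $\Lambda>0$ and $\nu=4c(w+2)\beta$ satisfies Eq.~(\ref{nu}), then the rate (\ref{Rs}) is achieved with the bias (\ref{Lambda2}), and for large $n$}
\be
1-F_{final}\le N\,2^{2-c}+2w(N+2)\left[\sigma+(c+1)\beta\right]+2rq+o(1).
\label{F3}
\ee

This bound includes the error of every gate, and it refers to unencoded output qubits. The price is roughly $6\times10^5$ gates per block qubit, together with a workspace that depends on $n$ but not on $s$.

\section{Hybrid quantum repeater with a loss-heralding probe}\label{cat}

So far we have used only the link of Sec.~\ref{hqr}. Our results hold for any link that heralds a state of the form (\ref{state}), and the same interaction allows a better one. We combine two known ideas: a weak odd cat state is nearly a single photon \cite{lund}, and a single photon can mediate a heralded parity measurement \cite{duan}.

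A helper qubit in $\ket{+}$ displaces the vacuum conditionally by $\pm\sqrt\mu$ and is measured in the $X$ basis. The outcome $-1$ prepares $\ket{\sqrt\mu}-\ket{-\sqrt\mu}$. This step is repeated locally until it succeeds, which takes about 100 trials for $\mu=0.01$ and no communication. The probe contains no vacuum, and it contains more than one photon with probability $1-\mu/\sinh\mu\le\mu^2/6$.

The probe is split equally into two time bins. They interact with the sender's qubit, prepared in $\ket{+}$, through $U(\theta)^{158}$ and $U(-\theta)^{158}$, respectively. We take $\theta=\pi/316$, just below the value $10^{-2}$ considered in Ref.~\cite{BvL}. The receiver does the same with opposite signs, recombines the bins, and counts photons. For qubit eigenvalues $z_A,z_B=\pm1$, each photon arrives in the mode
\be
\left(e^{i\pi(z_A-z_B)/4}a_1^\dagger+e^{-i\pi(z_A-z_B)/4}a_2^\dagger\right)/\sqrt2 .
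\ee
This mode is symmetric for $z_A=z_B$ and antisymmetric otherwise. Any click therefore reveals $z_Az_B$ without error.

We charge a transmission $T$ to every interaction, so each photon is detected with probability $\eta'=\eta T^{317}$. The one-photon component yields a known Bell state. The other components yield states of the correct parity, since all operations are diagonal in $Z$. After a Pauli correction and a random $X\otimes X$, the heralded state has the form (\ref{state}) with
\be
P\ge\eta T^{317},\qquad \lambda\ge1-\frac{\mu^2}{3\eta'} .
\label{Pcat}
\ee

\section{Rate analysis}\label{rate}

We first bound what the coherent-state link allows. Consider any protocol that draws on attempts described by Eqs.~(\ref{state}, \ref{P}). It may choose $\lambda$ adaptively and use perfect gates, perfect memories, and unlimited classical communication. In Appendix C we show that, for $F_{final}>1/2$,
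\be
R\le\frac{\max_\lambda(1-\lambda^\kappa)\,C(\lambda)}{T_0\,[1-h(F_{final})]}<\frac{510\ \mathrm{Hz}}{1-h(F_{final})},
\label{upper}
\ee
where the last inequality is for $L_0=20$ km. The maximum in the numerator is the hashing yield \cite{bennett} per attempt.

We now set $L_0=20$ km, so that $\eta=0.45643$, $\kappa=0.83970$, and $1/T_0=5000$ Hz. We use the two parameter sets behind the headline figures of Ref.~\cite{BvL}:
\begin{align*}
\text{I:}&\quad\tau_c=0.01\ \mathrm s,\quad1-T=0.01\%,\quad x=1.5709\times10^{-4};\\
\text{II:}&\quad\tau_c=0.1\ \mathrm s,\quad1-T=0.1\%,\quad x=1.5716\times10^{-3}.
\end{align*}
Table~\ref{tab} lists the results. Our entries are evaluations of the formulas above; no simulation is involved.

\begin{table}[t]
\caption{Lower bounds on the rate per memory and the final fidelity for 1280 km ($N=64$). The row marked $*$ is for 40\,000 km ($N=2000$). The rows of Ref.~\cite{BvL} are its quoted values.}
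\label{tab}
\begin{ruledtabular}
\begin{tabular}{cllccrc}
Set & Probe & Code & $r$ & $\Lambda$ & $R$ (Hz) & $F_{final}$\\
\hline
I & \multicolumn{4}{l}{Ref.~\cite{BvL}} & 24 & 0.95\\
I & $\lambda=0.83$ & $[9,1,9]$ & 3 & 0.8127 & 80 & 0.957\\
I & $\lambda=0.7$ & sparse, $c=13$ & 3 & 0.6777 & 465 & 0.961\\
I & $\lambda=0.7$ & protected, $c=21$ & 5 & 0.6850 & 476 & 0.999\\
I & cat & $[23,12,7]$ & 3 & 0.9735 & 1153 & 0.981\\
I & cat & sparse, $c=13$ & 3 & 0.9680 & 1929 & 0.967\\
\hline
II & \multicolumn{4}{l}{Ref.~\cite{BvL}} & 6 & 0.95\\
II & $\lambda=0.83$ & $[9,1,9]$ & 5 & 0.8154 & 80 & 0.951\\
II & $\lambda=0.7$ & protected, $c=19$ & 7 & 0.6833 & 473 & 0.984\\
II$^*$ & $\lambda=0.7$ & protected, $c=19$ & 11 & 0.6748 & 460 & 0.961\\
II & cat & $[3,1,3]$ & 3 & 0.9884 & 553 & 0.984\\
\end{tabular}
\end{ruledtabular}
\end{table}

The central entry is the sparse code for set I. With $\lambda=0.7$ we have $P=0.25881$, $C(\Lambda)=0.36305$, and $w=36.2$, which gives $R=465$ Hz. The three terms of Eq.~(\ref{F2}) are at most $0.0313$, $0.0065$, and $0.0005$.

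The three protected rows have $C(\Lambda)=0.3718$, $0.3698$, and $0.3596$. Their values of $\sigma$ are below $5\times10^{-9}$, $6.2\times10^{-7}$, and $3\times10^{-8}$, respectively. We have $\beta<10^{-42}$ for set I and $\beta<9\times10^{-12}$ for set II. Thus $\nu<4\times10^{-8}$ for set II, where Eq.~(\ref{nu}) allows $7\times10^{-8}$, and the condition holds easily for set I. At $F_{final}=0.999$, the bound (\ref{upper}) is 516 Hz. The protected protocol for set I reaches 92\% of this value with noisy gates and memories.

Small classical codes already give a gain. For the nine-bit repetition code we have $c=1$, $w_1=9$, and $P=0.1448$. The binomial tail gives $\delta<6.56\times10^{-4}$ for set I and $\delta<6.14\times10^{-4}$ for set II.

For the cat probe with $\mu=0.01$, Eq.~(\ref{Pcat}) gives $\lambda\ge0.9998$, with $P\ge0.442$ for set I and $P\ge0.332$ for set II. We generate the classical Golay code by the twelve shifts of its generator polynomial, which has weight seven. Then $c\le7$, $w_j=7$, and $\delta\le\binom{23}{4}p^4<2.8\times10^{-4}$, where $p=(1-\Lambda)/2$. This 23-qubit block gives 1153 Hz, far more than Eq.~(\ref{upper}) permits for the coherent-state link at the same fidelity.

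\section{Conclusion}\label{conclusion}

We have shown that the encoded HQR can run close to the hashing bound of its link when all gate and memory errors are included. With the hardware model of Ref.~\cite{BvL} unchanged, the rates rise from 24 Hz to 465--476 Hz and from 6 Hz to 473 Hz, at higher fidelities. For the second parameter set, 460 Hz remain available over 40\,000 km. Equation~(\ref{upper}) also applies to hashing and other high-rate repeaters \cite{zwerger,shi} placed on this link. At a fidelity of 0.999, none of them can improve on our rate by more than 9\%, even with perfect resource states. Changing the probe gives a further factor of four for the first parameter set.

Several limitations should be kept in mind. The analysis relies on pure dephasing, ideal single-qubit operations, and negligible local operation times, all of which belong to the model of Ref.~\cite{BvL}. The sparse codes are obtained by an existence proof for long blocks, and we give no efficient decoder for them. The protected circuits are large, so the small codes in Table~\ref{tab} are the natural candidates for an experiment. At a fidelity of 0.95, the bound (\ref{upper}) is 715 Hz, which leaves a gap. Finally, we obtain no useful rate for gate losses of 1\%.

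\appendix

\section*{Appendix A}

We prove the statement of Sec.~\ref{sparse} by a random-coding argument of Gallager's type \cite{gallager}. Write $C=C(\Lambda)$ and $K=C\ln2$. The expansions
\begin{align}
K&=\sum_{j\ge1}\frac{\Lambda^{2j}}{2j(2j-1)},\label{series}\\
1-\sqrt{1-\Lambda^2}&=\sum_{j\ge1}\binom{2j}{j}\frac{\Lambda^{2j}}{4^j(2j-1)}
\end{align}
show, term by term, that $\Lambda^2/2\le K\le1-\sqrt{1-\Lambda^2}$.

Let $k_0=\lfloor0.991\,Cn\rfloor$ and $\delta_0=0.99\cdot2^{2-c}$. Draw a $k_0\times n$ matrix $G_0$ whose columns are independent, each being the sum of $c$ independent uniformly random unit vectors. If $d$ has weight $|d|=\delta k_0$, the bits of $G_0^{\mathsf T}d$ are independent. Each equals one with probability $u=(1-z)/2$, where $z=(1-2\delta)^c$.

With probability tending to one, the noise $e$ has weight within $n^{2/3}$ of $pn$. For such $e$ and for $p/(1-p)\le\zeta\le1$, Markov's inequality gives
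\be
\Pr\left[|e+G_0^{\mathsf T}d|\le|e|+2\nu n\right]\le\zeta^{-2\nu n}e^{-nE+o(n)},
\label{chernoff}
\ee
uniformly in $d$, where
\be
E=-(1-p)\ln(1-u+u\zeta)-p\ln(1-u+u/\zeta).
\ee
For $\zeta=\sqrt{p/(1-p)}$, the inequality $\ln(1+y)\le y$ gives
\be
E\ge u\left(1-\sqrt{1-\Lambda^2}\right)\ge Ku.
\label{E1}
\ee
For $\zeta=p/(1-p)$, $E$ is convex in $u$, with value $K$ and slope $2\Lambda^2$ at $u=1/2$. Hence
\be
E\ge K-\Lambda^2z\ge K\left(1-2\max\{z,0\}\right).
\label{E2}
\ee

We claim that the better choice gives $E\ge Kh(\delta)$ for $\delta_0\le\delta\le0.2$, and $E\ge0.997K$ for $\delta\ge0.2$.

For $\delta\le0.045$ we use Eq.~(\ref{E1}), with $u\ge c\delta/(1+2c\delta)$ and $h(\delta)\le\delta\log_2(e/\delta)$. It suffices that
\be
\varphi(\delta)=(1+2c\delta)\ln(e/\delta)\le c\ln2.
\ee
The function $\delta\varphi'(\delta)=2c\delta\ln(1/\delta)-1$ increases on this range, so $\varphi$ is largest at an endpoint. For $c\ge13$, both endpoints satisfy the inequality:
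\begin{align*}
\varphi(0.045)&\le4.102+0.3692\,c,\\
\varphi(\delta_0)&\le c\ln2-0.376+2c^2\delta_0\ln2.
\end{align*}
For larger $\delta$ we use Eq.~(\ref{E2}). Since $c$ is odd, $z$ decreases with $\delta$ on all of $[0,1]$. The rest of the claim follows from
\begin{align*}
\delta\ge0.045:&\quad1-2z\ge1-2(0.91)^{13}>0.413>h(0.08),\\
\delta\ge0.08:&\quad1-2z\ge1-2(0.84)^{13}>0.792>h(0.2),\\
\delta\ge0.2:&\quad1-2z\ge1-2(0.6)^{13}>0.997.
\end{align*}

There are at most $e^{0.991Kh(\delta)n}$ vectors of weight $\delta k_0$. For all $\delta\ge\delta_0$, the claim gives
\be
E-0.991Kh(\delta)\ge0.009\,Kh(\delta_0).
\ee
Since $h(\delta_0)\ge0.99(c-2)2^{2-c}$, Eq.~(\ref{nu}) makes this margin strictly larger than $2\nu\ln(1/\zeta)$. We sum Eq.~(\ref{chernoff}) over $d$ and find that, with probability tending to one over $G_0$ and $e$,
\be
|e+G_0^{\mathsf T}d|>|e|+2\nu n\quad\text{whenever }|d|\ge\delta_0k_0.
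\label{good}
\ee
The number of times a row is drawn is asymptotically Poisson with mean $w_0=cn/k_0$. With probability tending to one, the row weights are therefore $O(\log n)$ and have mean square at most $w_0(w_0+1)+o(1)$. We fix a matrix $G_0$ with these weights for which Eq.~(\ref{good}) holds with probability $1-o(1)$ over $e$.

By Eq.~(\ref{good}), every vector in $\ker G_0^{\mathsf T}$ has weight below $\delta_0k_0$. A binary space of dimension $D$ contains a vector of weight at least $D$, so $G_0$ has rank above $(1-\delta_0)k_0>k$. Let $G$ consist of $k$ independent rows of $G_0$. Its mean row weight is at most $w$, and its mean square is at most $w(w_0+1)+o(1)\le w(w+1)$.

Suppose now that further flips $e'$ occur, with $|e'|\le\nu n$, and that the nearest codeword belongs to $m+d$ instead of $m$. Then $|e+e'+G^{\mathsf T}d|\le|e+e'|$, and so $|e+G^{\mathsf T}d|\le|e|+2\nu n$. Equation~(\ref{good}) gives $|d|<\delta_0k_0\le2^{2-c}k$, as required.

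\section*{Appendix B}

Represent steps 2 and 3 at one station, with a single ancilla per row, by a graph with one edge for each CZ gate. We call the block and output qubits \textit{data vertices}, and the ancillas \textit{row vertices}. We apply three replacements. Each leaves the ideal operation unchanged up to known Pauli operators.

\textit{Wires.} If a qubit in the state $\ket\psi$ is joined to a qubit in $\ket{+}$ and measured with outcome $o$, the second qubit is left in $X^oH\ket\psi$ \cite{zhou}. We move each block qubit to its data vertex along a path with an even number of edges. Likewise, we move each output from its data vertex to the qubit that is finally kept. A wrong outcome at even (odd) distance from the outer end of a wire acts as a $Z$ ($X$) error on the transferred qubit. The data and row vertices are now all prepared in $\ket{+}$ and measured, and we call them the \textit{core}.

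\textit{Splitting.} We replace a core vertex with $D$ neighbors by a path of $D$ \textit{ports} that alternate with $D-1$ \textit{connectors}. Each port is joined to one neighbor, and a wire is always joined to the first port. This is the spider rule of Ref.~\cite{coecke}, and it can be checked directly. The $l$th connector measures the parity $o_l$ of the $Z$ values of ports $l$ and $l+1$. Port $l$ thus has the value $z+o_1+\dots+o_{l-1}$, where $z$ is the value of the first port. Up to known $Z$ operators on the neighbors, the path acts as the original vertex, and its outcome is the sum of the port outcomes. A wrong port outcome flips this sum. A wrong connector outcome applies $Z$ to the neighbors of the later ports. All core vertices now have degree at most three.

\textit{Copying.} We replace a vertex that is prepared in $\ket{+}$ and measured by $t$ copies, each joined to all its neighbors, as in Ref.~\cite{stephens}. Every copy measures the same $Z$ parity, so the ideal outcomes agree and act as a single measurement. We do this for one vertex after another. Core vertices receive 73 copies. The inner vertices of a wire receive $r,r+2,\dots$ copies, counted from the outer end. This sequence stops at 71 or 73, whichever makes the number of inner vertices odd.

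By Sec.~\ref{errors}, the gate noise flips the outcomes of all copies independently, so the majority votes fail independently. A copy of a core vertex has degree at most 219, and Eq.~(\ref{maj}) bounds the failure of its vote by $\beta$. A copy of a $t$-fold wire vertex has degree at most $2t$ and flips with probability at most $tx$. The failure probabilities along one wire therefore sum to at most $\sigma$. The outer end of a wire has degree $r$.

We first collect the $Z$ errors on the blocks of one segment. Those caused by the link, the memories, and the wires are independent from pair to pair, and their bias is at least that of Eq.~(\ref{Lambda2}). The remaining ones come from the cores of the two adjacent stations. In each core, at most $(c+1)n$ ports of data vertices can flip one position each. In addition, at most $2w_j$ connectors of row $j$ can flip at most $w_j$ positions each. Using $kw=cn$, the expected number of these flips is at most
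\be
2\beta\left[(c+1)n+2kw(w+1)\right]=(4cw+6c+2)\beta n.
\ee
This lies below $\nu n$ by a constant factor. The $O(n)$ contributions are independent and of size $O(\log n)$. By Chebyshev's inequality, their sum exceeds $\nu n$ with vanishing probability. The statement of Sec.~\ref{sparse} then gives $\delta\le2^{2-c}+o(1)$.

We next bound the $X$ errors of pair $j$ at one station. Row $j$ has at most $2w_j$ neighbors. For each of them, an error can come from one port of the row, from at most $c$ connectors of the neighbor, or from the neighbor's wire. The probability is at most $2w_j[\sigma+(c+1)\beta]$.

Finally, a $Z$ error on an output qubit can come from its $r$ gates, its wire, its two ports, or the $w_j$ connectors of its row. For both ends together, the probability is at most
\be
2\left[rq+\sigma+(w_j+2)\beta\right]\le2rq+2w_j\left[\sigma+(c+1)\beta\right].
\ee
Summing over the $N$ segments and $N+1$ stations, and averaging over $j$, gives Eq.~(\ref{F3}).

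To evaluate $\sigma$, we compute the terms with $t\le15$ directly. For set II, those with $t=7,9,11,13,15$ are below $5.13\times10^{-7}$, $7.14\times10^{-8}$, $1.24\times10^{-8}$, $2.6\times10^{-9}$, and $6.2\times10^{-10}$. Each later term is at most $\frac14(4tx)^{(t+1)/2}$. This expression is log-convex in $t$, so it is largest at $t=17$ or $t=73$, and it stays below $4.6\times10^{-10}$. Set I is treated in the same way.

\section*{Appendix C}

We use the relative entropy of entanglement $E_R$ across one segment. It is convex and subadditive, it does not increase on average under local operations and classical communication, and it equals $C(\lambda)$ for the state (\ref{state}) \cite{vedral}. Each attempt therefore adds at most
\be
f(\lambda)=(1-\lambda^\kappa)\,C(\lambda)
\ee
on average. This also covers the use of the link as a parity measurement on encoded qubits, as in Ref.~\cite{BvL}, since that measurement can be simulated with one copy of the state (\ref{state}).

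Let $\rho$ be a state of $k$ pairs with mean fidelity $F>1/2$. Test each pair for $\ket{\phi^+}$, and let $J$ be the number that pass. In a separable state $\omega$, any $l$ given pairs all pass with probability at most $2^{-l}$. Hence $\langle(1+y)^J\rangle_\omega\le(1+y/2)^k$ for $y\ge0$. Data processing and the variational formula for the relative entropy give
\be
E_R(\rho)\ge kF\log_2(1+y)-k\log_2(1+y/2).
\ee
For $1+y=F/(1-F)$, the right side equals $k[1-h(F)]$. Each memory makes at most one attempt per time $T_0$, and the first inequality of Eq.~(\ref{upper}) follows.

It remains to bound $f$ for $\kappa=0.83970$. We have $d\ln f/d\ln\lambda=B-A$, where $A=\kappa/(\lambda^{-\kappa}-1)$ is increasing and $B=\lambda C'/C$. The series (\ref{series}) gives
\be
2\le B\le2+\frac{\lambda^2}{3(1-\lambda^2)}.
\ee
For $\lambda\le0.658$ we have $A<2\le B$. For $\lambda\ge0.7$, Bernoulli's inequality gives $A\ge\lambda/(1-\lambda)>B$. The maximum thus lies in $[0.658,0.7]$.

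At $\lambda=0.68$ we find $f<0.1012$ and $2.19<A<2.20$. Consequently $A-B<0.2$ on $[0.658,0.68]$ and $B-A<0.2$ on $[0.68,0.7]$. On both intervals $|\ln(\lambda/0.68)|<0.033$. Therefore $f<0.1012\,e^{0.0066}<0.102$, which gives 510 Hz.

\end{document}
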